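\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title{On the number of walks in a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mortimer and Prellberg found the generating function of walks in a triangle with a given starting point and a free endpoint. We extend their formula to simplices of every dimension and every starting point, and show that the walks correspond to walks in a domain of half the dimension. For walks from a corner we give an explicit bijection, which does not depend on the size of the simplex. It answers a question of Huh, Kim, Krattenthaler and Okada about cylindric tableaux and matchings with bounded crossings and nestings.
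\end{abstract}

\section{Introduction}

Mortimer and Prellberg \cite{MP} used the kernel method to count walks in a triangle from an arbitrary starting point. Their formula shows that walks from a corner are equinumerous with Motzkin paths in a strip. They asked for a bijection, and for a solution in higher dimension.

Courtiel, Elvey Price and Marcovici \cite{CEM} found bijections for the triangle and, with a cyclic step-set, for the tetrahedron. They also obtained the generating function for walks from a corner of the tetrahedron. In general dimension, walks from a corner are cylindric standard Young tableaux. Huh, Kim, Krattenthaler and Okada \cite{HKKO} proved by means of Pfaffians that these are equinumerous with certain matchings, and asked for a bijective proof. Cylindric versions of the Robinson--Schensted correspondence have since been studied by Elizalde \cite{El} and Dobner \cite{Do}. The question is restated in \cite[Section 8.1]{El}, and to our knowledge it has remained open.

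In this paper we treat all dimensions and all starting points, and we construct the missing bijection. The idea of the construction is that a walk in the simplex and a generalised Motzkin path can each be regarded as a closed path with a symmetry. The two symmetries are different. However, when closed paths are encoded by rigged configurations, they differ only by complementing some of the riggings.

\section{Statement of Results}

Fix $N\ge3$ and $L\ge1$, and put $K=L+N$, $h=\lfloor N/2\rfloor$ and $w=\lfloor L/2\rfloor$. We write $[\,\cdot\,]$ for the indicator of a statement. Our domain is the simplex
\[
\Delta=\{u\in\mathbb N_0^N: u_1+\dots+u_N=L\},
\]
with corner $o=(L,0,\dots,0)$. The \emph{forward} steps are $s_i=e_{i+1}-e_i$, with indices modulo $N$, and their negatives are the \emph{backward} steps. More generally, for $1\le r\le N-1$, a step of \emph{class} $r$ is a sum $\sum_{i\in I}s_i$ with $|I|=r$, and it has weight $\alpha_r$. Classes $1$ and $N-1$ are the forward and backward steps. For $N=3$ they form the two directed sublattices of \cite{MP}.

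Let $G_u(t)$ be the generating function of weighted walks in $\Delta$ that start at $u$ and end anywhere, with $t$ marking the length.

Let $\Theta^\pm=\{\theta\in(0,\pi):e^{\mathrm iK\theta}=\pm1\}$, and let $T^\pm$ be the set of tuples $\theta=(\theta_1<\dots<\theta_h)$ with entries in $\Theta^\pm$. Put
\[
T=T^*=T^+\quad(N\text{ odd}),\qquad\qquad T=T^-,\quad T^*=T^+\cup T^-\quad(N\text{ even}).
\]
For $u\in\Delta$ set $x_j=u_1+\dots+u_j+j$. Let $D_\theta(u)$ be the $N\times N$ determinant whose $j$-th column is
\[
(1,\ \cos\theta_1x_j,\ \sin\theta_1x_j,\ \dots,\ \cos\theta_hx_j,\ \sin\theta_hx_j),
\]
where the entry $1$ is omitted if $N$ is even. Define $E_r(\theta)$ by
\[
\sum_rE_r(\theta)z^r=(1+z)^{N-2h}\prod_{k=1}^h(1+2z\cos\theta_k+z^2).
\]

\begin{theorem}\label{formula}
For every $u\in\Delta$,
\[
G_u(t)=\Bigl(\frac2K\Bigr)^h\sum_{\theta\in T}
\frac{D_\theta(u)\prod_{k=1}^h\cot(\theta_k/2)}{1-t\sum_{r=1}^{N-1}\alpha_rE_r(\theta)}\;.
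\]
In particular $G_u$ has at most $|T|=\binom{h+w}{h}$ poles, although $\Delta$ has $\binom{L+N-1}{N-1}$ points.
\end{theorem}

The case $N=3$ is the main theorem of \cite{MP}, as we check in Section~\ref{triangle}.

From now on we use only forward and backward steps. The \emph{direction word} $\varepsilon\in\{+,-\}^n$ of a walk records which steps are which. It plays the part of the two colours in \cite{MP}.

We define a graph $Y$ whose vertices are partitions $y$ with at most $h$ parts, together with a set $Y_0$ of vertices. Two vertices are adjacent if they differ by one cell.
\begin{itemize}
\item For odd $N$, the vertices are those with $2y_1\le L$, there is a loop at $y$ if $2y_1<L$, and $Y_0=\{\emptyset\}$.
\item For even $N$, the vertices are those with $y_1+y_2\le L$, there are no loops, and $Y_0=\{y:y_2=0\}$.
\end{itemize}
For $N=3$ this is the strip of the Motzkin paths, and for $N=4$ it is the ``waffle'' of \cite{CEM}. Put $W_\theta(y)=\det\bigl(\sin\theta_k(y_j+h+1-j)\bigr)_{k,j=1}^h$ and
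\begin{equation}\label{Phi}
\Phi(u,y)=\gamma\sum_{\theta\in T^*}W_\theta(y)\,W_\theta(\emptyset)\,\frac{D_\theta(u)}{D_\theta(o)}\;,
\end{equation}
where $\gamma=(4/K)^h$ for odd $N$ and $\gamma=\frac12(4/K)^h$ for even $N$.

\begin{theorem}\label{half}
Let $u\in\Delta$ and $\varepsilon\in\{+,-\}^n$, and let $g_n(y)$ be the number of $n$-step walks in $Y$ from $y$ to $Y_0$.
\begin{itemize}
\item[(a)] The number of walks from $u$ with direction word $\varepsilon$ is $\sum_y\Phi(u,y)g_n(y)$. For $u=o$ it is $g_n(\emptyset)$.
\item[(b)] The $\Phi(u,y)$ are non-negative integers. The identity in (a) is realised by a bijection which converts one step at a time, using a finite table that depends only on $N$ and $L$.
\end{itemize}
\end{theorem}

The cases $N=3$ and $N=4$ are in \cite{CEM}. Part (b) relies on the twisted Verlinde formula \cite{DM}, which is used nowhere else.

For walks from the corner no table is needed. A \emph{box walk} is a walk from $\emptyset$ to $\emptyset$ on the partitions with at most $h$ parts and $2y_1\le L$. Each step adds a cell, removes a cell, or is flat. A \emph{positive} flat step is allowed when $2y_1<L$. If $N$ is even, a \emph{negative} flat step is allowed when $y_h>0$. The sign of a box walk is $(-1)^m$, where $m$ is its number of negative flat steps.

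\begin{theorem}\label{bijection}
Let $\varepsilon\in\{+,-\}^n$.
\begin{itemize}
\item[(a)] For odd $N$, there is an explicit bijection between walks from $o$ with direction word $\varepsilon$ and $n$-step box walks.
\item[(b)] For even $N$, there is an explicit involution on $n$-step box walks which reverses the sign outside its fixed points, all of which are positive. There is an explicit bijection between walks from $o$ with direction word $\varepsilon$ and these fixed points.
\end{itemize}
These maps are computable in polynomial time and do not depend on $L$.
\end{theorem}

Forward walks from $o$ are the $(N,L)$-cylindric standard Young tableaux of \cite{HKKO}. Part (a) below is the bijection asked for there.

\begin{corollary}\label{matchings}
Let $L$ be odd. The $n$-step forward walks from $o$ are in explicit bijection with
\begin{itemize}
\item[(a)] partial matchings of $\{1,\dots,n\}$ with no $(h+1)$-crossing and no $(w+1)$-nesting, if $N$ is odd;
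\item[(b)] $n$-step walks from $\emptyset$ to $\emptyset$ on the partitions in an $h\times w$ rectangle that add a cell, remove a cell, or stay at a partition with $y_h=0$, if $N$ is even.
\end{itemize}
\end{corollary}

We have followed \cite{CEM,El} in generalising the steps of the triangle cyclically. In \cite[Section 4.1]{MP} a different step-set is proposed, namely $\Omega_d=\{e_i-e_j:i\ne j\}\subset\mathbb Z^{d+1}$. For $d=2$, the generating function of walks from $(0,0,M)$ tends to an algebraic series as $M\to\infty$. Our last result shows that nothing of the kind holds for larger $d$.

\begin{prop}\label{nogo}
Let $d\ge3$. As $M\to\infty$, the generating function of walks in $\mathbb N_0^{d+1}$ with steps in $\Omega_d$ starting at $(0,0,M,\dots,M)$ converges coefficientwise to a series that is not differentiably finite.
\end{prop}

\section{Proofs}

\subsection{The Generating Function}

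The eigenfunctions used here are standard for walks in alcoves \cite{Gr,Kr}. So is the use of Pfaffians to sum over endpoints \cite{St,DoM,HKKO}.

\subsubsection{Eigenfunctions}

Let $A_r$ be the adjacency matrix of the steps of class $r$ in $\Delta$.

\begin{lemma}\label{eigen}
For $\theta\in T^*$ we have $A_rD_\theta=E_r(\theta)D_\theta$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_N$ be the numbers $e^{\pm\mathrm i\theta_k}$, together with $1$ if $N$ is odd. Then $D_\theta$ is a constant multiple of $\det(z_k^{x_j})$. Since $\prod z_k=1$, it is unchanged when all $x_j$ are shifted by the same amount.

Up to such a shift, the step $\sum_{i\in I}s_i$ lowers $x_i$ by one for each $i\in I$. Summing over all $I$ with $|I|=r$ multiplies the determinant by the $r$-th elementary symmetric function of the $z_k^{-1}$, which is $E_r(\theta)$.

A step that leaves $\Delta$ makes some coordinate equal to $-1$. Then $x_j=x_{j-1}$ for some $j$, or $x_N=x_1+K$. As all $z_k^K$ are equal, two columns are then proportional, so such steps contribute nothing.
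\end{proof}

\subsubsection{The Free Endpoint}

\begin{lemma}\label{one}
For every $u\in\Delta$ we have $(2/K)^h\sum_{\theta\in T}D_\theta(u)\prod_k\cot(\theta_k/2)=1$.
\end{lemma}

\begin{proof}
For an integer $0<a<K$ we have $\cot(\theta/2)\sin a\theta=1+2\sum_{b=1}^{a-1}\cos b\theta+\cos a\theta$. The sum of the right side over the $K$ solutions of $e^{\mathrm iK\theta}=\pm1$ modulo $2\pi$ is $K$. The value $\theta=0$ contributes $2a$, and $\theta=\pi$ contributes $0$. Hence
\begin{equation}\label{saw}
\frac2K\sum_{\theta\in\Theta^-}\cot\frac\theta2\,\sin a\theta=1,\qquad
\frac2K\sum_{\theta\in\Theta^+}\cot\frac\theta2\,\sin a\theta=1-\frac{2a}K\;.
\end{equation}
In the exterior algebra of $\mathbb R^N$ put $C_\theta=\sum_j\cos(\theta x_j)e_j$ and $S_\theta=\sum_j\sin(\theta x_j)e_j$, and let
\[
\eta=\frac2K\sum_\theta\cot\frac\theta2\;C_\theta\wedge S_\theta\;,
\]
where the sum is over $\Theta^-$ for even $N$ and over $\Theta^+$ for odd $N$. Let $O=\sum_je_j$. The sum in the lemma is the coefficient of $e_1\wedge\dots\wedge e_N$ in $\eta^h/h!$ for even $N$, and in $O\wedge\eta^h/h!$ for odd $N$.

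Now $C_\theta\wedge S_\theta=\sum_{i<j}\sin\theta(x_j-x_i)\,e_i\wedge e_j$, and $0<x_j-x_i<K$. Put $\eta_0=\sum_{i<j}e_i\wedge e_j$. By \eqref{saw}, $\eta=\eta_0$ for even $N$. For odd $N$ we get $\eta=\eta_0-\frac2K\,O\wedge\sum_jx_je_j$, and the second term is killed by $O$.

A Pfaffian with all entries above the diagonal equal to $1$ has value $1$. So the coefficient is $1$ for even $N$, and $\sum_{j=1}^N(-1)^{j-1}=1$ for odd $N$.
\end{proof}

The vector $(G_u)_{u\in\Delta}$ equals $(1-t\sum_r\alpha_rA_r)^{-1}\mathbf 1$. Lemma~\ref{one} expands $\mathbf 1$ in the eigenvectors of Lemma~\ref{eigen}, which gives the formula of Theorem~\ref{formula}. The entries of the tuples in $T$ are chosen from $h+w$ angles, which gives the value of $|T|$.

\subsubsection{The Triangle}\label{triangle}

Let $N=3$ and $\tau=(\alpha_1+\alpha_2)t$, and let $p$ be the power series with $p=\tau(1+p+p^2)$. Here $D_\theta(u)=\sum_i\sin\theta(u_i+1)$. Thus $G_u=\sum_if(u_i+1)$, where
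\[
f(a)=\frac2K\sum_{\theta\in\Theta^+}\frac{\cot(\theta/2)\sin a\theta}{1-\tau(1+2\cos\theta)}\;.
\]
We have $f(0)=f(K)=0$, and \eqref{saw} gives $f(a)-\tau\bigl(f(a-1)+f(a)+f(a+1)\bigr)=1-2a/K$ for $0<a<K$. The solution is
\[
(1-3\tau)f(a)=1-\frac{2a}K-\frac{p^a-p^{K-a}}{1-p^K}\;.
\]
Since $1-3\tau=(1-p)^3/(1-p^3)$, adding the three terms recovers the formula of \cite{MP},
\[
G_u=\frac{(1-p^3)\prod_{i=1}^3(1-p^{u_i+1})}{(1-p)^3(1-p^{L+3})}\;.
\]

\subsection{Halving the Dimension}

\subsubsection{The Counting Identity}

Let $B$ be the adjacency matrix of $Y$, which is symmetric. Regard $\Phi$ as a matrix.

\begin{lemma}\label{intertwine}
We have
\[
\text{\rm(i)}\ \ A_1\Phi=A_{N-1}\Phi=\Phi B,\qquad
\text{\rm(ii)}\ \ \Phi(o,y)=[y=\emptyset],\qquad
\text{\rm(iii)}\ \ \sum_{y\in Y_0}\Phi(u,y)=1.
\]
\end{lemma}

\begin{proof}
Write $a_j=y_j+h+1-j$, and let $\theta\in T^*$.

(i) The sum of $W_\theta$ over the $2h$ points $y\pm e_j$ is $W_\theta(y)\sum_k2\cos\theta_k$. Points that are not partitions contribute zero.

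For even $N$, a point with $y_1+y_2=L+1$ has $a_1+a_2=K$, so it contributes zero. For odd $N$ and odd $L$, a point with $y_1=w+1$ has $a_1=K/2$, so it also contributes zero. For odd $N$ and even $L$, raising $y_1$ from $w$ to $w+1$ replaces $a_1$ by $K-a_1$. This contributes $-W_\theta(y)$, which accounts for the missing loop.

In all cases $BW_\theta=E_1(\theta)W_\theta$. Since $E_1=E_{N-1}$, (i) follows from Lemma~\ref{eigen}.

(ii) For $0<a,b<K$ we have $\sum_{\theta\in\Theta^\pm}\sin a\theta\sin b\theta=\frac K4([a=b]\mp[a+b=K])$. By the Cauchy--Binet formula,
\[
\sum_{\theta\in T^\pm}W_\theta(y)W_\theta(\emptyset)=\Bigl(\frac K4\Bigr)^h\det\bigl([a_i=h+1-j]\mp[a_i+h+1-j=K]\bigr).
\]
The second bracket is non-zero only if $N$ is even and $y=(L)$. In that case the determinants for $T^+$ and $T^-$ cancel. Otherwise the determinant is $[y=\emptyset]$.

(iii) Put $c_k=2\cos\theta_k$ and $V=\prod_{k<l}(c_k-c_l)$. Vandermonde's formula gives
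\[
W_\theta(\emptyset)=V\prod_k\sin\theta_k,\qquad
D_\theta(o)=\pm V^2\prod_k(2-c_k)^{N-2h}\sin\theta_k\ne0.
\]
Here and below the signs depend only on $N$.

For even $N$, the sum $\sum_{y\in Y_0}W_\theta(y)$ is the determinant with first column $\sum_{a=h}^{K-h}\sin a\theta_k$. The range may be extended to $0<a<K$, because the added terms are multiples of the other columns. The column then vanishes if $\theta\in T^+$. If $\theta\in T^-$, it equals $\cot(\theta_k/2)=2\sin\theta_k/(2-c_k)$, and the determinant is $\pm2V\prod_k\sin\theta_k/(2-c_k)$.

For both parities of $N$ it follows that
\[
\gamma\,\frac{W_\theta(\emptyset)}{D_\theta(o)}\sum_{y\in Y_0}W_\theta(y)=\pm[\theta\in T]\Bigl(\frac2K\Bigr)^h\prod_k\cot\frac{\theta_k}2\;.
\]
By Lemma~\ref{one} the sum in (iii) is $\pm1$, independently of $u$. By (ii) the sign is $+$.
\end{proof}

The number of walks from $u$ with a given direction word is the $u$-th entry of a product of $n$ matrices $A_1$ or $A_{N-1}$, applied to $\mathbf 1=\Phi\mathbf 1_{Y_0}$. By (i) this vector is $\Phi B^n\mathbf 1_{Y_0}$. Together with (ii), this proves Theorem~\ref{half}(a).

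\subsubsection{A Bijection for Every Starting Point}

We quote a case of the twisted Verlinde formula, which was conjectured in \cite{BFS} and proved by Deshpande and Mukhopadhyay \cite{DM}. At level $L$, the integrable highest weights of $A_{N-1}^{(1)}$ are indexed by $\Delta$, and those of $A_{N-1}^{(2)}$ by $Y$. Consider the conformal blocks of $\mathfrak{sl}_N$ on a double cover of $\mathbb P^1$, twisted by the diagram automorphism. Place the weights $y$ and $\emptyset$ at the two branch points, and the weight $u$ at a third point. The formula states that this space has dimension
\[
\sum_\mu \widetilde S_{y\mu}\,\overline{\widetilde S_{\emptyset\mu}}\;S_{u\mu}/S_{o\mu}\;.
\]
Here $\mu$ runs over the self-dual weights of level $L$, and $S$ and $\widetilde S$ are the untwisted and twisted Kac--Peterson matrices.

The self-dual weights correspond to the $\theta\in T^*$, the numbers $\pm K\theta_k/2\pi$ being the non-zero coordinates of $\mu+\rho$. The ratio $S_{u\mu}/S_{o\mu}$ is the Weyl character $D_\theta(u)/D_\theta(o)$. The entry $\widetilde S_{y\mu}$ is $\sqrt\gamma\,W_\theta(y)$, up to a phase depending only on $\mu$ (see \cite{GG}). So the dimension is \eqref{Phi}, and $\Phi(u,y)\in\mathbb N_0$.

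The bijection now follows by the scaffolding method of \cite{CEM}. A \emph{label} of $u$ is a pair $(y,m)$ with $1\le m\le\Phi(u,y)$. Fix $u$, a vertex $y'$ of $Y$, and a direction. By Lemma~\ref{intertwine}(i), the following two sets have the same size:
\begin{itemize}
\item labels $(y,m)$ of $u$, together with a step $y\to y'$;
\item steps $u\to u'$ in the given direction, together with a label $(y',m')$ of $u'$.
\end{itemize}
Match them in lexicographic order. These matchings form the table.

Given a label $(y,m)$ of $u$ and a walk from $y$ to $Y_0$, apply the table $n$ times, with the directions given by $\varepsilon$. The result is a walk from $u$, together with a label of its endpoint whose first entry lies in $Y_0$. By Lemma~\ref{intertwine}(iii) there is exactly one such label. Hence the procedure can be run backwards from any walk, and it is a bijection. This proves Theorem~\ref{half}(b).

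\subsection{Walks from a Corner}

A \emph{path} is a sequence of weakly decreasing vectors $\lambda\in\mathbb Z^N$ that starts at $0$ and has steps $+e_i$ or $-e_i$. We write these steps as letters $i$ and $\bar i$, with directions $+$ and $-$. A path is \emph{closed} if it ends at $0$. Its \emph{level} is the largest value of $\lambda_1-\lambda_N$ along it.

Setting $u_1=L+\lambda_N-\lambda_1$ and $u_i=\lambda_{i-1}-\lambda_i$ for $i>1$ turns $\pm e_i$ into $\pm s_i$. Walks from $o$ are therefore the same as paths of level at most $L$. We write $i'=N+1-i$.

\subsubsection{Rigged Configurations}

Fix a direction word with $n_+$ forward and $n_-$ backward steps, and put $\nu^0=(1^{n_+})$ and $\nu^N=(1^{n_-})$. For a partition $\nu$ let $Q_k(\nu)=\sum_i\min(k,\nu_i)$. A \emph{rigged configuration} consists of partitions $\nu^1,\dots,\nu^{N-1}$ whose \emph{vacancy numbers}
\[
P^a_k=Q_k(\nu^{a-1})-2Q_k(\nu^a)+Q_k(\nu^{a+1})\qquad(0<a<N,\ k\ge1)
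\]
are non-negative, together with an integer \emph{rigging} in $\{0,\dots,P^a_k\}$ for each part $k$ of $\nu^a$. The parts are called \emph{strings}, and strings of equal length are unordered. A string is \emph{singular} if its rigging equals its vacancy number. The configuration is \emph{closed} if $|\nu^0|=\dots=|\nu^N|$.

There are two commuting involutions. The map $\sigma$ exchanges $\nu^a$ and $\nu^{N-a}$, with their riggings. The map $\co$ complements every rigging, replacing $J$ by $P^a_k-J$.

The configuration $\kappa(\omega)$ of a path $\omega$ is built from the empty one, a letter at a time. To read the letter $i$, run through $a=i-1,\dots,1$. In each $\nu^a$ select a longest singular string that is no longer than the string selected just before. The first choice is unrestricted, and an empty string is selected if there is no candidate. Add a cell to each selected string and a part $1$ to $\nu^0$. Then reset the riggings of the selected strings so that they are singular again, leaving the other riggings alone. To read $\bar i$, do the same with $a=i,\dots,N-1$ and $\nu^N$.

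This is the bijection of Kirillov, Schilling and Shimozono \cite{KSS} for tensor products of the crystals $B^{1,1}$ and $B^{N-1,1}$. The form of the rule for $\bar i$ comes from the duality theorem \cite[Theorem 5.7]{OSS}. We use the following published properties.

\begin{itemize}
\item[(R1)] For each direction word, $\kappa$ is a bijection from paths to rigged configurations, and closed paths correspond to closed configurations. The inverse is a similar algorithm, which removes cells from singular strings \cite{KSS}.
\item[(R2)] Exchanging consecutive letters by the rule $i\,\bar j\leftrightarrow\bar j\,i$ for $i\ne j$, or $(i+1)\,\overline{i+1}\leftrightarrow\bar i\,i$ with indices modulo $N$, gives a path with the same configuration. This is invariance under the combinatorial $R$-matrix \cite[Lemma 8.5]{KSS}.
\item[(R3)] Exchanging the letters $i$ and $\overline{i'}$ throughout, for all $i$, replaces $\kappa(\omega)$ by $\sigma\kappa(\omega)$ \cite[Theorem 5.7]{OSS}.
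\item[(R4)] Traversing a closed path backwards replaces $\kappa(\omega)$ by $\sigma\co\kappa(\omega)$. This is (R3) combined with the evacuation theorem \cite[Theorem 5.6]{KSS}; see also \cite[Theorem 9.4]{SS2}.
\item[(R5)] The level of a closed path is the length of the longest string in its configuration. This is the weight zero case of the level-restriction theorem \cite[Sections 5 and 8]{SS1}.
\end{itemize}

Let $\mathcal R$ be the set of closed configurations with $n_+=n_-=n$ and no string longer than $L$.

\subsubsection{Two Symmetries}

\begin{lemma}\label{fold}
Walks from $o$ with direction word $\varepsilon$ are in bijection with the elements of $\mathcal R$ fixed by $\sigma\co$.
\end{lemma}

\begin{proof}
Follow the path and then retrace it, as in the folding of \cite{CEM}. This gives a closed path of the same level, with $n$ steps in each direction and a direction word determined by $\varepsilon$. The closed paths with this direction word that arise are exactly those equal to their own reversal. Now apply (R1), (R4) and (R5).
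\end{proof}

The next lemma is an instance of the virtual crystal construction of \cite{OSS}.

\begin{lemma}\label{mirror}
Box walks with $n$ steps are in bijection with the elements of $\mathcal R$ fixed by $\sigma$.
\end{lemma}

\begin{proof}
Let $\omega$ be a path with direction word $(+-)^m$, not necessarily closed, and split it into $m$ pairs $i\,\bar j$. Apply (R3), and then apply (R2) within each pair. This gives a path with the same direction word and with configuration $\sigma\kappa(\omega)$. By (R1), $\kappa(\omega)$ is fixed by $\sigma$ if and only if every pair is unchanged.

The pair $i\,\bar j$ becomes $j'\,\overline{i'}$ if $i\ne j$, and $(i'+1)\,\overline{i'+1}$ if $i=j$. So the unchanged pairs are
\[
i\,\overline{i'}\ \ (i\ne i'),\qquad 1\,\bar1,\qquad\text{and, for even $N$,}\quad(h+1)\,\overline{h+1}.
\]
After any number of such pairs, the path is at a point $(y_1,\dots,y_h,0,-y_h,\dots,-y_1)$, with the $0$ omitted for even $N$. This point has level $2y_1$.

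The pair $i\,\overline{i'}$ adds a cell to row $i$ of $y$ if $i\le h$, and otherwise removes a cell from row $i'$. It is possible exactly when the result is a partition, and the level of its middle point lies between the levels of its ends. The pair $1\,\bar1$ passes through level $2y_1+1$, and it is the positive flat step. The last pair is possible exactly when $y_h>0$. It does not change the level, and it is the negative flat step.

Thus the closed paths of level at most $L$ made of $n$ such pairs are the box walks. Now apply (R1) and (R5).
\end{proof}

\subsubsection{Odd $N$}

If $N$ is odd, no index satisfies $a=N-a$. A configuration is fixed by $\sigma$ when the partitions $\nu^a$ and $\nu^{N-a}$ agree and have the same riggings. It is fixed by $\sigma\co$ when they agree and have complementary riggings. Hence
\begin{center}
\emph{complementing the riggings of $\nu^{h+1},\dots,\nu^{N-1}$}
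\end{center}
is a bijection between the two sets of fixed points in $\mathcal R$. With Lemmas~\ref{fold} and~\ref{mirror}, this proves Theorem~\ref{bijection}(a).

For example, take $N=3$ and the path $112$. The folded path $112\,\bar2\,\bar1\,\bar1$ has $\nu^1=\nu^2=(2,1)$. The long strings have vacancy number $0$. The short strings have vacancy number $1$, and riggings $1$ and $0$ respectively. Complementing in $\nu^2$ makes both of these riggings $1$. The result is the configuration of $1\bar3\;3\bar1\;1\bar1$, which is the Motzkin path up, down, flat.

\subsubsection{Even $N$}

Now $N=2h$, and the middle partition $\nu^h$ needs attention. Whenever $\nu^{h-1}=\nu^{h+1}$, all the vacancy numbers $P^h_k$ are even.

\begin{lemma}\label{sign}
In Lemma~\ref{mirror}, the sign of a box walk is $(-1)^{\Sigma}$, where $\Sigma$ is the sum of the riggings of $\nu^h$.
\end{lemma}

\begin{proof}
We show that reading a pair changes the parity of $\Sigma$ exactly when the pair is a negative flat step. Before and after the pair, the configuration is fixed by $\sigma$, so all $P^h_k$ are even.

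Let $\ell_-\le\ell\le\ell_+$ be the lengths of the strings selected by the first letter in $\nu^{h-1},\nu^h,\nu^{h+1}$. Let $m_-\ge m\ge m_+$ be the corresponding lengths for the second letter. We use the value $\infty$ for a partition that is not visited.

The first letter changes $P^h_k$ by $[k>\ell_-]+[k>\ell_+]-2[k>\ell]$. So between the two letters, $P^h_k$ is odd exactly for $\ell_-<k\le\ell_+$. Selected strings are singular both before and after they are lengthened, and an empty string counts as having rigging $0$. It follows that the first letter changes the parity of $\Sigma$ if and only if $\ell<\ell_+$. The second letter changes it if and only if $m$ is finite and $\ell_-<m\le\ell_+$.

Suppose that $\ell=\ell_+$. The pair is not a negative flat step, since that has $\ell<\ell_+=\infty$. For $\ell_-<k\le\ell_+$, the first letter has raised $P^h_k$ by one and has not reset the rigging of any string of length $k$. So no such string is singular, and neither letter changes the parity.

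Suppose that $\ell<\ell_+$. Then the first letter exceeds $h$ and changes the parity. If the pair is a negative flat step, the second letter does not visit $\nu^h$, and we are done. Otherwise the second letter is $\overline{i'}$ with $i'\le h$, so $m$ is finite. Since $\nu^{h-1}=\nu^{h+1}$ before and after the pair, the multisets $\{\ell_-,m_-\}$ and $\{\ell_+,m_+\}$ agree. As $\ell_-<\ell_+$, this forces $m_-=\ell_+$. The string of $\nu^h$ that has just been lengthened is singular, and has length $\ell+1\le m_-$. Therefore $\ell_-<\ell+1\le m\le\ell_+$, and the second letter changes the parity back.
\end{proof}

We define the involution on the elements of $\mathcal R$ fixed by $\sigma$. Let $c(k,J)$ be the number of strings of $\nu^h$ with length $k$ and rigging $J$. Find the lexicographically first $(k,j)$ with $j\ge1$ such that $c(k,2j-1)$ is odd or $c(k,2j)>0$. If $c(k,2j-1)$ is odd, change one of these riggings from $2j-1$ to $2j$, which is allowed because $P^h_k$ is even. Otherwise change one from $2j$ to $2j-1$. If there is no such $(k,j)$, do nothing.

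This is an involution, and by Lemma~\ref{sign} it reverses the sign outside its fixed points. In a fixed point, no rigging of $\nu^h$ is positive and even, and each odd rigging occurs an even number of times for each length. In particular, the fixed points are positive.

Now take an element of $\mathcal R$ fixed by $\sigma\co$. For each $k$, write $P^h_k=2q$. The riggings of the strings of length $k$ in $\nu^h$ form a multiset that is symmetric about $q$. Replace each $q$ by $0$, and each pair $\{q-j,q+j\}$ with $j\ge1$ by two copies of $2j-1$. Also complement the riggings of $\nu^{h+1},\dots,\nu^{N-1}$. This is a bijection onto the fixed points of the involution, and Theorem~\ref{bijection}(b) follows.

For either parity, the maps consist of $\kappa$, a change of riggings, and $\kappa^{-1}$. They take polynomial time and never refer to $L$.

\subsubsection{Further Results}

\begin{proof}[Proof of Corollary~\ref{matchings}]
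For odd $N$ and $L$, the box walks are the closed walks from $\emptyset$ in an $h\times w$ rectangle with unrestricted flat steps. The bijection of Chen, Deng, Du, Stanley and Yan \cite{CDDSY} sends such walks to partial matchings. It turns the largest numbers of rows and columns into the sizes of the largest crossing and nesting. This proves (a).

For (b), the case $L=1$ is trivial, so let $L\ge3$. We use the duality between $N$ and $L$ from \cite{HKKO,El}. The residues $\lambda_j-j$ modulo $K$ describe $N$ particles on a cycle. They start in a block, and at each step one particle advances to an empty site. The $L$ empty sites then perform a walk of the same kind in the opposite direction. Apply Theorem~\ref{bijection}(a) with $N$ and $L$ exchanged, and transpose the partitions. The condition $y_1<h$ for a flat step becomes $y_h=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nogo}]
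For $M\ge n$, only the first two coordinates constrain an $n$-step walk, so the number $a_n$ of such walks does not depend on $M$. The first two coordinates of a uniform step from $\Omega_d$ have mean zero and correlation $-1/d$. The linear map that normalises their covariance sends the quadrant to a wedge of angle $\varphi=\arccos(1/d)$.

By Denisov and Wachtel \cite[Theorem 1]{DW}, the probability of staying in this wedge for $n$ steps is asymptotic to $Cn^{-\pi/(2\varphi)}$. The constant $C$ is positive, because the projected steps include $(1,0)$ and $(0,1)$. Thus $a_n\sim C\,(d(d+1))^n\,n^{-\pi/(2\varphi)}$.

The only rational cosines of rational multiples of $\pi$ are $0$, $\pm\frac12$ and $\pm1$. So the exponent is irrational for $d\ge3$. An integer sequence with asymptotics $C\beta^nn^{\alpha}$, where $C>0$ and $\alpha$ is irrational, does not have a differentiably finite generating function \cite[Theorem 3]{BRS}.
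\end{proof}

\section{Conclusion and Open Problems}

\subsection{The Problem in General Dimension}

For the cyclic step-sets, the enumeration of walks with a free endpoint is now known in every dimension and from every starting point. We have not solved the model with step-set $\Omega_d$ for $d\ge3$. Proposition~\ref{nogo} shows only that a solution cannot have the algebraic limits that it has in the triangle.

\subsection{Bijections}

The bijection of Theorem~\ref{half}(b) covers all cases, but its table is obtained by counting. The maps of Theorem~\ref{bijection} are explicit, but they require the walk to start in a corner, and when $N$ and $L$ are both even they involve signs. An explicit, sign-free bijection for all starting points remains open. A first step would be a combinatorial rule for $\Phi(u,y)$, which \cite{CEM} provides for $N=3$ and $N=4$.

\end{document}
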